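\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ui}{[0,1]}
\newcommand{\awild}{\mathbf{aw}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Wild sets and transfinite products]{Wild sets and transfinite products in fundamental groups and groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transfinite products can be well-defined in the fundamental groups of a space without being well-defined in its fundamental groupoid. Brazas proved that this does not occur when the algebraic $1$-wild set $\mathbf{aw}(X)$ is scattered. We determine exactly which spaces can replace the scattered ones in this theorem; among Hausdorff spaces, they are those containing no Cantor set. For a separable, locally path-connected metric space, we show that it suffices for $\mathbf{aw}(X)$ to be totally disconnected, and that the homotopically Hausdorff property then already makes all groupoid products well-defined. This is sharp in dimension: there is a Peano continuum with one-dimensional wild set whose transfinite group products are well-defined but whose transfinite groupoid products are not.
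\end{abstract}

\maketitle

\section{Introduction}

A path may be cut into infinitely many pieces, and it is natural to ask whether the homotopy classes of the pieces determine the class of the path. The answer can depend on whether the pieces are loops at one point or paths with varying endpoints. This paper concerns the extent to which the set of wild points of a space controls the difference.

We use the terminology of \cite{BrazRed}. For a compact nowhere dense set $A\subseteq\bbr$, called a \textit{cut-set}, write $\mci(A)$ for the set of bounded components of $\bbr\backslash A$. A cut-set $A$ with $\min A=s$ and $\max A=t$ is a \textit{homotopy cut-set} for paths $\alpha,\beta:[s,t]\to X$ if the paths agree on $A$ and their restrictions to $\ov{I}$ are path-homotopic for each $I\in\mci(A)$. The space $X$ has
\begin{enumerate}
\item \textit{well-defined transfinite $\Pi_1$-products} if two paths are path-homotopic whenever they have a homotopy cut-set,
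\item \textit{well-defined transfinite $\pi_1$-products} if two loops are path-homotopic whenever they have a homotopy cut-set on which they are constant.
\end{enumerate}
The first property contains the second as a special case. For a path-connected metrizable space, the first is equivalent to the existence of a generalized universal covering in the sense of Fischer and Zastrow \cite{FZ07}; this is \cite[Theorem 1.2]{BrazDense}.

The \textit{algebraic $1$-wild set} $\awild(X)$ consists of those $x\in X$ at which some sequence of non-trivial loops based at $x$ converges to the constant loop. Brazas and Fischer \cite[Theorem 7.13]{BFTestMap} showed that (1) and (2) are equivalent when the wild set is discrete. Brazas \cite[Theorem 1.1]{BrazRed} extended this to all spaces for which $\awild(X)$ is scattered. In the other direction, \cite[Theorem 1.1]{BrazDense} provides a locally path-connected metric space that satisfies (2) but not (1), and its wild set is a Cantor set.

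Our first result identifies the weakest hypothesis on the space $\awild(X)$ that makes the two properties equivalent. Let $C$ denote the middle-third Cantor set. Call a space $W$ \textit{Cantor-free} if for every map $f:C\to W$ there are a point $w\in W$ and a non-empty open set $U\subseteq C$ such that $f(U)$ lies in every neighborhood of $w$. If $f(C)$ has an isolated point, then $f$ is constant on some such $U$. Hence scattered spaces are Cantor-free. A Hausdorff space is Cantor-free precisely when it contains no copy of $C$, because a compact metrizable space without isolated points contains such a copy. Thus the rationals and Bernstein sets are Cantor-free.

\begin{theorem}\label{thmA}
For any topological space $W$, the following are equivalent:
\begin{enumerate}
\item $W$ is Cantor-free,
\item every space $X$ with $\awild(X)\cong W$ and with well-defined transfinite $\pi_1$-products has well-defined transfinite $\Pi_1$-products.
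\end{enumerate}
\end{theorem}

For Hausdorff $X$, the implication (1) $\Rightarrow$ (2) can also be deduced from \cite[Theorem 5.1]{BrazRed}. We give a short direct proof that needs no separation axiom.

The counterexamples behind Theorem \ref{thmA} use uncountably many $2$-cells. Our central result shows that for the spaces usually studied in wild topology, Cantor sets are no obstacle at all. Recall that $X$ is \textit{homotopically Hausdorff} if, for each $x\in X$, only the trivial element of $\pi_1(X,x)$ has representatives in all neighborhoods of $x$. We write $\mfc=2^{\aleph_0}$.

\begin{theorem}\label{thmB}
Let $X$ be a path-connected, locally path-connected, metrizable space that is separable or, more generally, has weight less than $\mfc$. Suppose $\awild(X)$ contains no non-degenerate continuum, as is the case if it is totally disconnected. Then the following are equivalent:
\begin{enumerate}
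\item $X$ is homotopically Hausdorff,
\item $X$ has well-defined transfinite $\pi_1$-products,
\item $X$ has well-defined transfinite $\Pi_1$-products,
\item $X$ admits a generalized universal covering.
\end{enumerate}
\end{theorem}

Within this class of spaces, Theorem \ref{thmB} improves \cite[Corollary 1.2]{BrazRed} in two ways. That result requires a scattered wild set, and it includes Condition (1) only when the fundamental group is abelian. The example of \cite{BrazDense} shows that the restriction on the weight cannot be dropped. One might hope that for Peano continua the restriction on the wild set can be dropped. This is false.

\begin{theorem}\label{thmC}
There is a two-dimensional Peano continuum $X$ with $\dim\awild(X)=1$ that has well-defined transfinite $\pi_1$-products but does not have well-defined transfinite $\Pi_1$-products.
\end{theorem}

Theorems \ref{thmB} and \ref{thmC} together locate the threshold in dimension.

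\begin{corollary}
Let $d\geq 0$. Well-definedness of transfinite $\pi_1$-products implies that of transfinite $\Pi_1$-products for all Peano continua $X$ with $\dim\awild(X)\leq d$ if and only if $d=0$.
\end{corollary}

The paper is organized as follows. Section \ref{secred} reduces a homotopy cut-set to a Cantor set that cannot be simplified anywhere. Section \ref{secwind} introduces a group of winding numbers used in both of our constructions, and Section \ref{secA} proves Theorem \ref{thmA}. In Section \ref{secB}, we obtain Theorem \ref{thmB} by showing that small trivial loops at wild points have small null-homotopies. In Section \ref{secC}, we prove Theorem \ref{thmC} by adapting Higman's rope trick to infinite products of finitely presented groups.

\section{Reductions of homotopy cut-sets}\label{secred}

We write $\simeq$ for path-homotopy and $\alpha^-$ for the reverse of $\alpha$. A loop is \textit{trivial} if it is path-homotopic to a constant loop. We abbreviate $\alpha|_{\ov{I}}$ to $\alpha_I$, and $\alpha_{s,t}$ denotes the part of $\alpha$ from time $s$ to time $t$, traversed backward if $t<s$. A sequence of loops $\lambda_n$ based at $x$ is \textit{null} if each neighborhood of $x$ contains all but finitely many of them. Such a sequence has an infinite concatenation $\prod_n\lambda_n$.

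If $X$ is first countable, then $\awild(X)$ is the set of points at which $X$ is not semilocally simply connected. This set is closed if $X$ is also locally path connected \cite[Section 2]{BrazRed}.

\subsection{Reduction to a Cantor set}

\begin{definition}
A space is \textit{sequentially homotopically Hausdorff} if every null sequence of mutually path-homotopic loops consists of trivial loops.
\end{definition}

\begin{remark}\label{shh}
Homotopically Hausdorff spaces have this property, and the converse holds for first countable spaces. Spaces with well-defined transfinite $\pi_1$-products also have it. Indeed, if the terms of a null sequence $\{\lambda_n\}$ are mutually path-homotopic, then $\prod_{n\geq1}\lambda_n\simeq\prod_{n\geq1}\lambda_{n+1}$, and cancellation shows that $\lambda_1$ is trivial.
\end{remark}

Reductions satisfying (1) and (2) below are obtained in \cite[Section 4]{BrazRed}. Property (3) lets us avoid the transfinite induction used there.

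\begin{lemma}\label{reduction}
Let $X$ be sequentially homotopically Hausdorff and let $A$ be a homotopy cut-set for $\alpha,\beta:\ui\to X$. Then either $\alpha\simeq\beta$ or there is a Cantor set $P\subseteq A$ such that
\begin{enumerate}
\item $P\cup\{0,1\}$ is a homotopy cut-set for $\alpha$ and $\beta$,
\item $\alpha(P)\subseteq\awild(X)$,
\item every open interval that meets $P$ contains points $a<b$ of $P$ with $\alpha_{a,b}\not\simeq\beta_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in A$, put $\delta(a)=[\alpha_{0,a}\cdot\beta_{0,a}^-]\in\pi_1(X,\alpha(0))$. Then $\delta(a)=\delta(b)$ if and only if $\alpha_{a,b}\simeq\beta_{a,b}$. We may therefore extend $\delta$ to $\ui$ so that it is constant on $\ov{I}$ for each $I\in\mci(A)$.

Suppose $t_n\to p\in A$, and let $a_n$ be a point of $A$ nearest to $t_n$. Then $a_n\to p$ and $\delta(a_n)=\delta(t_n)$. The loops $\lambda_n=\alpha_{p,a_n}\cdot\beta_{p,a_n}^-$ form a null sequence at $\alpha(p)$, and
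\[\delta(t_n)=[\alpha_{0,p}][\lambda_n][\beta_{0,p}]^{-1}.\]
If all $\delta(t_n)$ are equal, then the $\lambda_n$ are mutually path-homotopic, hence trivial, and so $\delta(t_n)=\delta(p)$. Since $\delta$ is locally constant off $A$, its fibers are therefore closed. If instead $\delta(t_n)\neq\delta(p)$ for all $n$, then the $\lambda_n$ are non-trivial and $\alpha(p)\in\awild(X)$.

Let $P$ be the set of points at which $\delta$ is not locally constant. It is a closed subset of $A$ that satisfies (2). Because its fibers are closed, $\delta$ is constant on the closure of each component of $\ui\backslash P$. This gives (1) and shows that $P$ has no isolated points. If $P$ is empty, then $\alpha\simeq\beta$. Otherwise $P$ is a Cantor set.

Finally, let $J$ be an open interval that meets $P$. Each point of $J\cap\ui$ lies in $P$ or in a component of $\ui\backslash P$ having an endpoint in $J\cap P$. If $\delta$ were constant on $J\cap P$, it would thus be constant on $J\cap\ui$, contrary to the definition of $P$. This proves (3).
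\end{proof}

\subsection{Reduction to a subspace}

\begin{lemma}\label{local}
Let $V\subseteq X$, and suppose $X$ is covered by open sets whose inclusions are homotopic to maps into $V$. Suppose also that two loops in $V$ are path-homotopic in $X$ whenever, as loops in $X$, they have a homotopy cut-set on which they are constant. Then $X$ has well-defined transfinite $\pi_1$-products.
\end{lemma}

\begin{proof}
Let $A$ be a homotopy cut-set for $\alpha,\beta:(\ui,A)\to(X,x)$, and let $O$ be a member of the cover containing $x$. By compactness, $\alpha_I$ or $\beta_I$ leaves $O$ for only finitely many $I\in\mci(A)$. Deleting these intervals leaves finitely many closed intervals with endpoints in $A$, which we may treat separately. So assume that $\alpha$ and $\beta$ lie in $O$.

Take a homotopy from the inclusion of $O$ to a map $r:O\to V$, and let $\tau$ be the track of $x$. Then $r\circ\gamma\simeq\tau^-\cdot\gamma\cdot\tau$ for all loops $\gamma$ in $O$ based at $x$. Hence $A$ is a homotopy cut-set for $r\circ\alpha$ and $r\circ\beta$. The hypothesis gives $r\circ\alpha\simeq r\circ\beta$, and so $\alpha\simeq\beta$.
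\end{proof}

Taking $V$ to be a point, we see that connected CW-complexes have well-defined transfinite $\pi_1$-products.

\section{Winding numbers with nowhere dense support}\label{secwind}

Put $C_1=C$. Recursively, let $C_{2n}$ and $C_{2n+1}$ be the left and right halves of $C_n$, and let $I_n\in\mci(C)$ be the interval between them. Write $n\succeq m$ if $C_n\subseteq C_m$, that is, if the binary expansion of $n$ begins with that of $m$. Let $e_n$ be the open semicircle in the upper half-plane with diameter $I_n$, and let $p_n$ be its midpoint. Set
\[L=[-1,1]\cup\bigcup_{n\in\bbn}e_n,\]
with basepoint $-1$. This is the test space $\mathbb{W}$ of \cite{BFTestMap} with an arc attached. Let $\lambda:\ui\to L$ be the inclusion. Let $\upsilon:\ui\to L$ be the path that agrees with $\lambda$ on $C$ and traverses $e_n$ on $I_n$.

An oriented open arc $e$ in a space $Y$ is \textit{free} if it is an open subset and the function $q_e:Y\to S^1$ collapsing $Y\backslash e$ is continuous. For a loop $\gamma$ in $Y$, let $\theta_e(\gamma)$ be the degree of $q_e\circ\gamma$. It vanishes if $\gamma$ misses a point of $e$. If $\gamma$ is constant on a cut-set $A$ containing the endpoints of its domain, then
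\begin{equation}\label{sum}
\theta_e(\gamma)=\sum_{I\in\mci(A)}\theta_e(\gamma_I),
\end{equation}
and only finitely many terms are non-zero. To see this, subdivide $q_e\circ\gamma$ as in the proof of Lemma \ref{local}, taking for $O$ a proper open arc of $S^1$.

When $Y$ contains the $e_n$ as free arcs, put $\theta(\gamma)=(\theta_{e_n}(\gamma))_{n}\in\bbz^{\bbn}$. The homomorphism $\theta:\pi_1(L)\to\bbz^{\bbn}$ is onto, since a loop running along $[-1,1]$ and back may wind any number of times around each circle $e_n\cup\ov{I_n}$ on its way.

\begin{definition}
Let $N$ be the set of $a\in\bbz^{\bbn}$ with the following property: for every $k$ there is $m\succeq k$ such that $a_n=0$ for all $n\succeq m$.
\end{definition}

Given $k$ and finitely many elements of $N$, we can find a single $m\succeq k$ that works for all of them by applying the definition repeatedly. In particular, $N$ is a subgroup. Moreover,
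\begin{equation}\label{failure}
\theta(\upsilon_{I_n}\cdot\lambda_{I_n}^-)\in N\ \text{ for all }n,\qquad \theta(\upsilon\cdot\lambda^-)=(1,1,1,\dots)\notin N.
\end{equation}
The idea of imposing a condition on the support of $\theta$ comes from \cite{BrazDense}, where the support is required to be a scattered order. Our larger group is better suited to both constructions below.

\begin{lemma}\label{closure}
Let $Y$ contain the $e_n$ as free arcs and let $y\in Y$. Suppose that the following holds for a dense set of points $c\in C$:
\begin{itemize}
\item[$(\ast)$] whenever $p_{n_j}\to c$ in $L$, some neighborhood of $y$ in $Y$ contains $p_{n_j}$ for only finitely many $j$.
\end{itemize}
Let $A\subseteq\ui$ be a cut-set containing $\{0,1\}$, and let $\alpha,\beta:(\ui,A)\to(Y,y)$. If $\theta(\alpha_I)-\theta(\beta_I)\in N$ for all $I\in\mci(A)$, then $\theta(\alpha)-\theta(\beta)\in N$.
\end{lemma}

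\begin{proof}
We may assume that $\mci(A)=\{J_1,J_2,\dots\}$ is infinite. Put $a^i=\theta(\alpha_{J_i})-\theta(\beta_{J_i})$. By \eqref{sum}, $a=\theta(\alpha)-\theta(\beta)$ is the coordinatewise sum of the $a^i$.

Suppose $a\notin N$. Then there is $k$ such that every $m\succeq k$ admits $n\succeq m$ with $a_n\neq0$. Choose $c\in C_k$ satisfying $(\ast)$, and choose $m_j\succeq k$ so that the sets $C_{m_j}$ decrease to $\{c\}$. For each $j$, there is $m\succeq m_j$ such that $a^1,\dots,a^j$ vanish at all $n\succeq m$. Hence we can choose $n_j\succeq m_j$ with
\[a_{n_j}\neq0,\qquad a^1_{n_j}=\dots=a^j_{n_j}=0.\]
Then $p_{n_j}\to c$. Let $O$ be the neighborhood given by $(\ast)$. There is $i_0$ such that $\alpha_{J_i}$ and $\beta_{J_i}$ lie in $O$ for all $i>i_0$. If $j\geq i_0$ and $p_{n_j}\notin O$, then $a^i_{n_j}=0$ for every $i$. This contradicts $a_{n_j}\neq0$.
\end{proof}

Note that when $Y=L$, Condition $(\ast)$ holds for every $c\neq y$.

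\section{A proof of Theorem \ref{thmA}}\label{secA}

\begin{proof}[Proof of (1) $\Rightarrow$ (2)]
Suppose $\awild(X)$ is Cantor-free and $X$ has well-defined transfinite $\pi_1$-products. Suppose $\alpha$ and $\beta$ have a homotopy cut-set but are not path-homotopic. By Remark \ref{shh}, Lemma \ref{reduction} provides a Cantor set $P$ with $\alpha(P)\subseteq\awild(X)$. There are then a point $w$ and an open interval $J$ meeting $P$ such that $\alpha(J\cap P)$ lies in every neighborhood of $w$. Choose $a<b$ in $J\cap P$ with $\alpha_{a,b}\not\simeq\beta_{a,b}$, and let $S=P\cap[a,b]$.

Define $h:[a,b]\times\ui\to X$ to be $w$ on $S\times\{1\}$, and set $h(t,s)=\alpha(t)$ elsewhere. Let $O\subseteq X$ be open. If $w\in O$, then $\alpha(S)\subseteq O$ and $h^{-1}(O)=\alpha_{a,b}^{-1}(O)\times\ui$. If $w\notin O$, then $h^{-1}(O)$ is this product with the closed set $S\times\{1\}$ removed. Hence $h$ is continuous. Put $\alpha'=h(\cdot,1)$, and put $\tau_p=h(p,\cdot)$ for $p\in S$.

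The same construction applied to $\beta$ produces a loop $\beta'$ and the same paths $\tau_p$. For $p<q$ in $S$,
\[\alpha'_{p,q}\simeq\tau_p^-\cdot\alpha_{p,q}\cdot\tau_q,\qquad \beta'_{p,q}\simeq\tau_p^-\cdot\beta_{p,q}\cdot\tau_q.\]
Thus $S$ is a homotopy cut-set for $\alpha'$ and $\beta'$, and both loops map $S$ to $w$. It follows that $\alpha'\simeq\beta'$. Taking $p=a$ and $q=b$ gives $\alpha_{a,b}\simeq\beta_{a,b}$, a contradiction.
\end{proof}

\begin{proof}[Proof of (2) $\Rightarrow$ (1)]
Suppose that $f:C\to W$ witnesses that $W$ is not Cantor-free. Equivalently, for each $w\in W$, the points $c$ with $w\notin\ov{\{f(c)\}}$ are dense in $C$.

Form an adjunction space $Y$ by attaching the following to $W$:
\begin{itemize}
\item the space $L$, along $f$,
\item for each $w\in W$, a Hawaiian earring $\bbh_w$ with its basepoint at $w$,
\item for each $w\in W$, an arc from $w$ to $f(0)$.
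\end{itemize}
Then $Y$ is path connected, $W$ is a closed subspace, and $Y\backslash W$ is a topological sum of intervals. The arcs $e_n$ are free in $Y$, as are the components of the sets $\bbh_w\backslash\{w\}$, which we call \textit{earring arcs}.

Say that a loop $\gamma$ in $Y$ is \textit{admissible} if $\theta(\gamma)\in N$ and $\theta_e(\gamma)=0$ for all earring arcs $e$. Let $X$ be obtained from $Y$ by attaching a $2$-cell along every admissible loop. Admissibility means membership in the kernel of a homomorphism defined on $H_1(Y)$. So, by van Kampen's theorem \cite[Proposition 1.26]{Hatcher}, a loop in $Y$ is trivial in $X$ if and only if it is admissible. By \eqref{failure}, the images of $\upsilon$ and $\lambda$ show that $X$ does not have well-defined transfinite $\Pi_1$-products.

The complement $O$ of the centers of the $2$-cells is open, and there is a deformation retraction $r:O\to Y$. A point of $Y\backslash W$ has a contractible open neighborhood $U$ in $Y$, and all loops in $r^{-1}(U)$ are trivial in $X$. Hence neither these points nor the points of the open $2$-cells are wild. The circles of $\bbh_w$ are not admissible, so $w\in\awild(X)$. Therefore $\awild(X)=W$.

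It remains to check that transfinite $\pi_1$-products are well-defined. By Lemma \ref{local}, applied to the cover by $O$ and the open $2$-cells, we need only consider loops $\alpha,\beta:(\ui,A)\to(Y,y)$ such that every $\alpha_I\cdot\beta_I^-$ is admissible. By \eqref{sum}, $\theta_e(\alpha)=\theta_e(\beta)$ for each earring arc $e$.

The points $c\in C$ with $y\notin\ov{\{f(c)\}}$ are dense, whether or not $y\in W$. Fix such a point and suppose $p_{n_j}\to c$ in $L$. The set
\[\ov{\{f(c)\}}\cup\{p_{n_j}\mid j\in\bbn,\ p_{n_j}\neq y\}\]
is closed in $Y$, because its preimage in $W$ and in each attached space is closed. Its complement is a neighborhood of $y$ that verifies $(\ast)$. Lemma \ref{closure} now gives $\theta(\alpha)-\theta(\beta)\in N$. Thus $\alpha\cdot\beta^-$ is admissible, and $\alpha\simeq\beta$ in $X$.
\end{proof}

\section{A proof of Theorem \ref{thmB}}\label{secB}

Throughout this section, $X$ satisfies the hypotheses of Theorem \ref{thmB}. We write $W$ for the closed set $\awild(X)$ and fix an infinite cardinal $\kappa<\mfc$ that bounds the weight of $X$. The proof plays two counts against each other. There are at most $\kappa$ classes of paths between two points that avoid $W$, while a wild point of a homotopically Hausdorff space carries $\mfc$ classes of small loops.

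\begin{lemma}\label{count}
For $y,z\in X\backslash W$, the paths from $y$ to $z$ in $X\backslash W$ represent at most $\kappa$ path-homotopy classes in $X$.
\end{lemma}

\begin{proof}
The open set $X\backslash W$ has a basis of at most $\kappa$ path-connected open sets, all of whose loops are trivial in $X$. Subdivide a given path so that its $i$-th piece lies in a basic set $U_i$. Choose a basic set $U_i'\subseteq U_i\cap U_{i+1}$ containing the $i$-th subdivision point. Two paths from $y$ to $z$ that give rise to the same finite sequence $(U_1,U_1',U_2,\dots,U_m)$ are path-homotopic in $X$, as one sees by joining corresponding subdivision points within the sets $U_i'$. There are at most $\kappa$ such sequences.
\end{proof}

We also need a standard fact about the closed disk $D$.

\begin{lemma}\label{plane}
Let $F\subseteq D$ be closed and let $p,q$ be distinct points of $F\cap\partial D$. Then $p$ and $q$ lie in the same component of $F$ if and only if no path in $D\backslash F$ joins the two components of $\partial D\backslash\{p,q\}$.
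\end{lemma}

\begin{proof}
Such a path contains a cross-cut of $D$, and the cross-cut separates $p$ from $q$. Conversely, if $p$ and $q$ lie in different components, then $F$ is the disjoint union of closed sets $F_0\ni p$ and $F_1\ni q$. Take a smooth function $\phi:D\to\ui$ equal to $i$ on $F_i$, and a regular value $s\in(0,1)$ of both $\phi$ and $\phi|_{\partial D}$. The compact $1$-manifold $\phi^{-1}(s)$ misses $F$ and has an odd number of endpoints on each component of $\partial D\backslash\{p,q\}$. One of its arcs therefore joins the two components.
\end{proof}

\begin{proposition}\label{small}
Suppose $X$ is homotopically Hausdorff, $x\in W$, and $\{\zeta_k\}$ is a null sequence of trivial loops at $x$. Then for every open neighborhood $O$ of $x$, all but finitely many $\zeta_k$ are null-homotopic within $O$.
\end{proposition}

\begin{proof}
We conjugate the $\zeta_k$ by suitably generic loops and then cut a single null-homotopy into pieces.

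\textit{Step 1: Many small loops.} Since $x$ is wild and $X$ is homotopically Hausdorff, we can recursively choose a neighborhood base $U_1\supseteq U_2\supseteq\cdots$ at $x$ and loops $u_n$ in $U_n$, based at $x$, such that $u_n$ is not path-homotopic to any loop in $U_{n+1}$. For infinite $S\subseteq\bbn$, let $u_S=\prod_{n\in S}u_n$, with the factors in increasing order. If $u_S\simeq u_{S'}$ and $n$ is the least element of the symmetric difference of $S$ and $S'$, then cancellation shows that $u_n$ is path-homotopic to a loop in $U_{n+1}$. Hence the classes $[u_S]$ are pairwise distinct.

\textit{Step 2: Choice of conjugators.} Let $\eta$ range over the loops $u_n$ and $\zeta_k$. In each component $J$ of the open set $\eta^{-1}(X\backslash W)$, choose a point $t_J$. Let $\mathcal{M}$ be the countable set of all resulting paths $\eta_{0,t_J}$. Let $\Gamma\leq\pi_1(X,x)$ be generated by the classes $[u_n]$ and the classes
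\[[\mu\cdot\nu\cdot(\mu')^-],\qquad \mu,\mu'\in\mathcal{M},\quad \nu\text{ a path in }X\backslash W\text{ joining their endpoints}.\]
By Lemma \ref{count}, $|\Gamma|\leq\kappa<\mfc$. By Step 1, we can therefore choose loops $g_k=u_{S_k}$ with $\min S_k\geq k$ such that the cosets
\[\Gamma,\ [g_1]\Gamma,\ [g_2]\Gamma,\ \dots\]
are pairwise distinct. Put $\gamma=\prod_{k}(g_k\cdot\zeta_k\cdot g_k^-)$. Each factor is trivial, so $\gamma$ is path-homotopic to each of its tails. As $X$ is homotopically Hausdorff, $\gamma$ is trivial.

Identify $\partial D$ with $\ui/\{0,1\}$ and extend $\gamma$ to a map $H:D\to X$. Let $F=H^{-1}(W)$, and let $J_k\subseteq\partial D$ be the closed arc on which $\gamma$ traverses $\zeta_k$. These arcs are pairwise disjoint, and their endpoints are mapped to $x$.

\textit{Step 3: No path in $D\backslash F$ joins $J_k$ to $\partial D\backslash J_k$.} Let $t\in\partial D\backslash F$. We claim that
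\[\gamma_{0,t}\simeq h_t\cdot\mu_t\cdot\nu_t,\]
where $\mu_t\in\mathcal{M}$, the path $\nu_t$ lies in $X\backslash W$, and $h_t$ is a loop with $h_t=g_j$ if $t\in J_j$ and $[h_t]\in\Gamma$ if $t$ lies in no $J_j$.

Indeed, suppose $t$ occurs in the $j$-th factor of $\gamma$. The earlier factors are trivial and may be discarded. If $t\in J_j$, what remains is $g_j$ followed by an initial segment of $\zeta_j$. Otherwise, since $\zeta_j$ is trivial, what remains is path-homotopic to an initial segment of $g_j$ that ends outside $W$. Such a segment is a finite concatenation of loops $u_i$ followed by an initial segment of some $u_n$. In either case, the last segment ends outside $W$, so it is path-homotopic to a member of $\mathcal{M}$ followed by a path in $X\backslash W$. This proves the claim.

Now let $\sigma$ be a path in $D\backslash F$ from $t\in J_k$ to $t'\in\partial D$. Since $D$ is simply connected, $\gamma_{0,t}\cdot(H\circ\sigma)\simeq\gamma_{0,t'}$. Therefore
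\[[h_t]^{-1}[h_{t'}]=[\mu_t\cdot\nu_t\cdot(H\circ\sigma)\cdot\nu_{t'}^-\cdot\mu_{t'}^-]\in\Gamma.\]
Thus $[h_{t'}]\Gamma=[g_k]\Gamma$, which forces $t'\in J_k$.

\textit{Step 4: Cutting the disk.} By Step 3 and Lemma \ref{plane}, the endpoints of $J_k$ lie in one component of $F$. The image of this component is a continuum in $W$ that contains $x$, so it equals $\{x\}$. Hence the endpoints of $J_k$ lie in one component of $F_x=H^{-1}(x)$.

Let $O_k$ be the union of those components of $D\backslash F_x$ that meet $J_k$. Lemma \ref{plane}, now applied to $F_x$, gives $O_k\cap\partial D\subseteq J_k$. In particular, the open sets $O_k$ are pairwise disjoint. Define $H_k:D\to X$ to be $H$ on $O_k$ and $x$ elsewhere. It is continuous because the frontier of $O_k$ in $D$ lies in $F_x$. On $\partial D$, it traverses $\zeta_k$ along $J_k$ and is otherwise constant. Finally, the compact set $H^{-1}(X\backslash O)$ meets only finitely many components of $D\backslash F_x$. So $H_k(D)\subseteq O$ for all but finitely many $k$.
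\end{proof}

The conclusion of Proposition \ref{small} is a version, at wild points only, of the $1$-$UV_0$ property. Brazas and Fischer \cite{BFTestMap} showed that metric spaces having that property at all points admit generalized universal coverings. The last part of the following proof rests on the same principle, that small homotopies can be assembled.

\begin{proof}[Proof of Theorem \ref{thmB}]
The equivalence (3) $\Leftrightarrow$ (4) is \cite[Theorem 1.2]{BrazDense}. The implication (3) $\Rightarrow$ (2) is immediate, and (2) $\Rightarrow$ (1) follows from Remark \ref{shh}.

Assume (1), fix a metric on $X$, and let $\alpha,\beta:\ui\to X$ have a homotopy cut-set. By Lemma \ref{reduction}, we may assume that it has the form $B=P\cup\{0,1\}$, where $P$ is a Cantor set and $\alpha(P)\subseteq W$. For $I\in\mci(B)$, let $d_I$ be the infimum of the diameters of the images of path-homotopies from $\alpha_I$ to $\beta_I$.

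We claim that for each $\epsilon>0$, only finitely many $I$ have $d_I\geq\epsilon$. Otherwise, there are distinct such intervals $(a_k,b_k)$ converging to a point $p$, which must lie in $P$. The loops
\[\zeta_k=\alpha_{p,a_k}\cdot\alpha_{a_k,b_k}\cdot\beta_{a_k,b_k}^-\cdot\alpha_{p,a_k}^-\]
are trivial and form a null sequence at $\alpha(p)\in W$. By Proposition \ref{small}, $\zeta_k$ is null-homotopic within the ball of radius $\epsilon/3$ about $\alpha(p)$ for large $k$. Then $\alpha_{a_k,b_k}\simeq\beta_{a_k,b_k}$ within that ball, a contradiction.

For each $I$, choose a path-homotopy $\ov{I}\times\ui\to X$ from $\alpha_I$ to $\beta_I$ whose image has diameter less than $d_I+\operatorname{length}(I)$. Combine these with the constant homotopy on $B$. By the claim, the resulting function is a uniform limit of maps that use finitely many of the chosen homotopies and are equal to $\alpha(t)$ at all other points $(t,s)$. It is therefore continuous, and $\alpha\simeq\beta$.
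\end{proof}

\section{A proof of Theorem \ref{thmC}}\label{secC}

We must kill the loops $\gamma$ of $L$ with $\theta(\gamma)\in N$ while keeping the space compact and locally connected. We first express $N$ as the intersection of two subgroups, each the image of the fundamental group of a Peano continuum. We then kill this intersection with a single cylinder. The second step is modeled on the rope trick in Higman's proof of his embedding theorem \cite{Higman}; see also \cite[Section IV.7]{LS}. We use that theorem as well: \textit{every finitely generated, recursively presented group embeds in a finitely presented group}.

\subsection{The group $N$ as an intersection}

\begin{proposition}\label{algebra}
There are finitely presented groups $G_n$, elements $z_n\in G_n$ of infinite order, elements $\xi,\eta$ of $G=\prod_nG_n$, and a homomorphism $\psi:\bbz^{\bbn}\to G$ with the following properties. Identify $\Delta=\prod_n\langle z_n\rangle$ with $\bbz^{\bbn}$, and put $\Lambda=\langle\xi,\eta,\psi(\bbz^{\bbn})\rangle$. Then
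\begin{enumerate}
\item the $n$-th coordinate of $\psi(\omega)$ depends only on the first $2n$ coordinates of $\omega$,
\item $\Delta$ and $\Lambda$ commute elementwise,
\item $\Delta\cap\Lambda=N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the elements of $\Omega=\bbz^{\bbn}$ as $\omega=(a_1,m_1,a_2,m_2,\dots)$, and put $a(\omega)=(a_1,a_2,\dots)$. Let $\Omega\to\Omega_n=\bbz^{2n}$ be truncation. Let $K_n\subseteq\Omega_n$ be the decidable set defined by the following conditions, for all $i,k\leq n$:
\[m_k\in\bbn,\qquad m_k\succeq k,\qquad i\succeq m_k\ \Rightarrow\ a_i=0.\]
Let $K\subseteq\Omega$ consist of those $\omega$ whose truncations lie in $K_n$ for all $n$. By the definition of $N$, we have $a(K)=N$. If $\omega\notin K$, then its truncation lies outside $K_n$ for all large $n$.

We use matrix groups of a kind that goes back to P.~Hall \cite{Hall}. For an abelian group $\Theta$, regarded as a group of units of its group ring, let $U(\Theta)$ be the group of matrices
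\[\begin{pmatrix}1&f&h\\0&\omega&g\\0&0&1\end{pmatrix},\qquad \omega\in\Theta,\quad f,g,h\in\bbz[\Theta].\]
Denote the elementary matrices by $e_{12}(f)$, $e_{23}(g)$, $e_{13}(h)$, and put $d(\omega)=\operatorname{diag}(1,\omega,1)$. The matrices $e_{13}(h)$ are central. Writing $1$ for the identity of the group ring, we have
\begin{gather*}
d(\omega)^{-1}e_{12}(1)d(\omega)=e_{12}(\omega),\qquad d(\omega)e_{23}(1)d(\omega)^{-1}=e_{23}(\omega),\\
e_{12}(f)e_{23}(1)e_{12}(f)^{-1}e_{23}(1)^{-1}=e_{13}(f).
\end{gather*}
Hence $U(\Theta)$ is generated by $e_{12}(1)$, $e_{23}(1)$, and $d(\Theta)$.

Extend the coordinate function $a_n:\Omega_n\to\bbz$ additively to $\bbz[\Omega_n]$, and let $\bbz[K_n]$ be the additive span of $K_n$ in this ring. Then
\[R_n=\{(e_{13}(h),-a_n(h))\mid h\in\bbz[K_n]\}\]
is a central subgroup of the finitely generated group $U(\Omega_n)\times\bbz$. By multiplying matrices, one can decide whether a word in the generators represents an element of $R_n$. So $(U(\Omega_n)\times\bbz)/R_n$ has solvable word problem, and it embeds in a finitely presented group $G_n$. Let $z_n\in G_n$ be the image of the generator of the factor $\bbz$. It has infinite order because $R_n$ meets this factor trivially.

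Truncation gives homomorphisms $U(\Omega)\to U(\Omega_n)\to G_n$, and hence a homomorphism $\rho:U(\Omega)\to G$. Put $\xi=\rho(e_{12}(1))$, $\eta=\rho(e_{23}(1))$, and $\psi=\rho\circ d$. Then $\Lambda=\rho(U(\Omega))$, and (1) and (2) hold.

If $\omega\in K$, then $\rho(e_{13}(\omega))=a(\omega)\in\Delta$. Thus $N\subseteq\Delta\cap\Lambda$. Conversely, suppose $\rho(u)=b\in\Delta$. For every $n$, the truncation of $u$ then has the form $e_{13}(h_n)$ with $h_n\in\bbz[K_n]$ and $a_n(h_n)=b_n$. Only finitely many elements of $\Omega$ occur in the entries of $u$, and their truncations are distinct for large $n$. It follows that $u=e_{13}(h)$, where $h$ is an integer combination of elements of $K$. Therefore $b$ is the corresponding combination of elements of $a(K)=N$. This proves (3).
\end{proof}

\subsection{Realizing the product}

Let $T_n$ be the $2$-complex of a finite presentation of $G_n$, with vertex $\ast$ and $1$-skeleton $E_n$. Give $T_n$ a metric of diameter at most $2^{-n}$, and give $T=\prod_nT_n$ the supremum metric. Then $\pi_1(T)=G$. We regard each $T_n$ and each $T_1\times\dots\times T_n$ as a subspace of $T$ by setting the other coordinates equal to $\ast$. Let $r_n:T\to T_1\times\dots\times T_n$ be the projection.

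The subspace $E=\bigcup_nE_n$ is a Hawaiian earring. Using infinite concatenations, we see that every element of $G$ whose first $n\geq0$ coordinates are trivial is represented by a loop in $\bigcup_{i>n}E_i$. In particular, $\pi_1(E)\to G$ is onto. The next lemma replaces $T$ with a space of low dimension.

\begin{lemma}\label{model}
There are compact sets $E\subseteq M\subseteq Z\subseteq T$ such that
\begin{enumerate}
\item $Z$ is a Peano continuum, $\dim Z\leq2$, and $\dim M\leq1$,
\item $Z\backslash M$ is a disjoint union of open $2$-cells, each open in $Z$,
\item the inclusion induces an isomorphism $\pi_1(Z)\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_1=E_1$ and $Z_1=T_1$. Suppose that $Z_n\subseteq T_1\times\dots\times T_n$ is a finite connected $2$-complex with $1$-skeleton $M_n$. Subdivide $M_n$ into edges of diameter less than $2^{-n}$, and let $M_n^0\ni\ast$ be the resulting vertex set. Define
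\begin{align*}
M_{n+1}&=M_n\cup(M_n^0\times E_{n+1}),\\
Z_{n+1}&=Z_n\cup(M_n\times E_{n+1})\cup(\{\ast\}\times T_{n+1}).
\end{align*}
Then $Z_{n+1}$ is a finite connected $2$-complex with $1$-skeleton $M_{n+1}$, and its new $2$-cells have diameter at most $2^{-n}$. Let
\[Z=\bigcap_nr_n^{-1}(Z_n),\qquad M=\bigcap_nr_n^{-1}(M_n).\]
These are the inverse limits of the $Z_n$ and the $M_n$, which gives the dimension bounds. They contain the $Z_n$ and the $M_n$ respectively, so $E\subseteq M$. If $z\in Z$ and $r_n(z)\notin M_n$, then $z=r_n(z)$. Thus $Z\backslash M$ is the union of the open $2$-cells of the $Z_n$, and (2) holds.

Each fiber of $r_n:Z_{n+1}\to Z_n$ is a copy of $\{\ast\}$, $E_{n+1}$, or $T_{n+1}$. Changing one coordinate at a time, we can therefore join $r_n(z)$ to $z$ by a path in $Z$ of diameter at most $2^{-n}$. Since each $Z_n$ is path connected and locally path connected, so is $Z$. This proves (1).

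The homomorphism in (3) is onto because $E\subseteq Z$. Let $\gamma$ be a loop in $Z$, based at $\ast$, that is trivial in $T$. For each open $2$-cell $e$, we can push $\gamma$ off $e$ by a homotopy that is stationary outside $\gamma^{-1}(e)$ and moves the remaining points within $\ov{e}$. The diameters of the cells tend to $0$, so these homotopies can be performed simultaneously. We may thus assume that $\gamma$ lies in $M$.

Put $\gamma_n=r_n\circ\gamma$. Then $\gamma_{n+1}=(\gamma_n,\chi)$, where $\chi$ is a loop in $E_{n+1}$ that is trivial in $T_{n+1}$. Within $M_n\times E_{n+1}$, reparameterize $\gamma_n$ slightly so that it is constant on a short interval $[0,s]$, and reparameterize $\chi$ so that it is constant outside $[0,s]$. Next, contract $\chi$ within $\{\ast\}\times T_{n+1}$, and then undo the reparameterization of $\gamma_n$. For small $s$, this gives a path-homotopy in $Z_{n+1}$ from $\gamma_{n+1}$ to $\gamma_n$ that stays uniformly within $2^{-n}$ of $\gamma_n$. As $\gamma_n\to\gamma$ uniformly, these homotopies concatenate to give $\gamma\simeq\gamma_1$ in $Z$. Finally, $\gamma_1$ is trivial in $Z_1=T_1$.
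\end{proof}

\subsection{The continuum}

Let
\[V=(Z\times\{-1\})\cup(E\times L)\subseteq T\times L,\]
with basepoint $(\ast,-1)$. This is a Peano continuum of dimension two. Van Kampen's theorem, applied across the collar $E\times(-1,0)$, shows that $\pi_1(V)$ is the pushout of
\[G\longleftarrow\pi_1(E)\longrightarrow\pi_1(E)\times\pi_1(L).\]
The left arrow is onto. Hence the inclusion $V\to T\times L$ induces an isomorphism $\pi_1(V)\cong G\times\pi_1(L)$.

Define $u:L\to E$ by collapsing $[-1,1]$ to $\ast$ and mapping $e_n$ along a loop in $E_n$ that represents $z_n$. The induced homomorphism $\pi_1(L)\to G$ is $\theta:\pi_1(L)\to\Delta$.

Let $Q'=S^1\vee S^1\vee L'$, where $L'$ is a second copy of $L$ attached at its basepoint. Define $v:Q'\to E$ as follows. Map the two circles along loops representing $\xi$ and $\eta$. Collapse the segment $[-1,1]$ of $L'$. Map the $j$-th semicircle of $L'$ along a loop in $\bigcup_{2n\geq j}E_n$ that represents the image under $\psi$ of the $j$-th unit vector; such a loop exists by Proposition \ref{algebra}(1). Then $v$ is continuous. The $n$-th coordinate of $v|_{L'}$ factors through the wedge of $2n$ circles obtained by collapsing everything but the first $2n$ semicircles. It follows that $v|_{L'}$ induces $\psi\circ\theta$. Since $\theta$ is onto, the image of $\pi_1(Q')$ in $G$ is exactly $\Lambda$.

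Let $Q=L\vee Q'$. As $Q$ is locally a finite graph at the wedge point, $\pi_1(Q)=\pi_1(L)\ast\pi_1(Q')$. Define based maps $f_0,f_1:Q\to V$ by
\begin{align*}
f_0(q)&=(u(q),-1),& f_1(q)&=(u(q),q)&&\text{for }q\in L,\\
f_0(q)&=(v(q),-1),& f_1(q)&=(v(q),-1)&&\text{for }q\in Q'.
\end{align*}
Let $X$ be obtained by attaching $Q\times\ui$ to $V$ along $f_0$ and $f_1$. Then $X$ is a Peano continuum, and $\dim X=2$ by the countable closed sum theorem. It is covered by the open sets
\[O_1=X\backslash(Q\times\{1/2\}),\qquad O_2=Q\times(0,1).\]
The first deformation retracts onto $V$, and the inclusion of the second is homotopic to a map into $V$.

\begin{lemma}\label{kernel}
A loop in $V$ is trivial in $X$ if and only if its projection to each $T_n$ is trivial and its projection $\gamma$ to $L$ satisfies $\theta(\gamma)\in N$.
\end{lemma}

\begin{proof}
Both conditions are unaffected by a change of basepoint. So we must show that the kernel of $G\times\pi_1(L)\to\pi_1(X)$ is $1\times\theta^{-1}(N)$. By van Kampen's theorem for the cover $\{O_1,O_2\}$, the group $\pi_1(X)$ is obtained from $G\times\pi_1(L)$ by adjoining a generator $\sigma$ subject to the relations
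\begin{align}
\sigma^{-1}(\theta(g),1)\sigma&=(\theta(g),g),&&g\in\pi_1(L),\label{rel1}\\
\sigma^{-1}(b,1)\sigma&=(b,1),&&b\in\Lambda.\label{rel2}
\end{align}
If $\theta(g)\in N\subseteq\Lambda$, both relations apply to $(\theta(g),1)$. Comparing them shows that $(1,g)$ is trivial in $\pi_1(X)$.

For the reverse inclusion, let $\ov{G}=G\times(\Delta/N)$. By Proposition \ref{algebra}(2) and (3), the formula
\[\varphi(ab,1)=(ab,aN),\qquad a\in\Delta,\ b\in\Lambda,\]
defines a homomorphism $\varphi:\Delta\Lambda\times1\to\ov{G}$. It is injective because it preserves the first coordinate. Hence $\ov{G}$ embeds in the HNN extension with stable letter $\sigma$ and relations $\sigma^{-1}k\sigma=\varphi(k)$ for $k\in\Delta\Lambda\times1$. The assignments $(h,g)\mapsto(h,\theta(g)N)$ and $\sigma\mapsto\sigma$ respect \eqref{rel1} and \eqref{rel2}, so they define a homomorphism from $\pi_1(X)$ to this extension. Thus, if $(h,g)$ is trivial in $\pi_1(X)$, then $h=1$ and $\theta(g)\in N$.
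\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{kernel} and \eqref{failure}, the copies of $\upsilon$ and $\lambda$ in $\{\ast\}\times L$ have $C$ as a homotopy cut-set but are not path-homotopic in $X$. So $X$ does not have well-defined transfinite $\Pi_1$-products.

To check transfinite $\pi_1$-products, Lemma \ref{local} allows us to consider only loops $\alpha,\beta$ in $V$ that are constant on a homotopy cut-set $A$. Apply Lemma \ref{kernel} to each loop $\alpha_I\cdot\beta_I^-$. First, $A$ is a homotopy cut-set for the projections of $\alpha$ and $\beta$ to $T_n$. These projections are therefore path-homotopic, since $T_n$ is a CW-complex. Second, the projections to $L$ satisfy the hypotheses of Lemma \ref{closure}, so their values under $\theta$ differ by an element of $N$. A further application of Lemma \ref{kernel} gives $\alpha\simeq\beta$ in $X$.

It remains to compute the dimension of the wild set. Let $C_Q\subseteq Q$ be the union of the copies of $C$ in $L$ and $L'$, and put
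\[\Sigma=(M\times\{-1\})\cup(\{\ast\}\times L)\cup(E\times C)\cup(C_Q\times(0,1)).\]
Each point of $V\backslash\Sigma$ has an open neighborhood in $V$ that is an open disk. The preimage of this disk under the retraction $O_1\to V$ is a neighborhood in $X$ all of whose loops are trivial in $X$. Each point of $O_2\backslash\Sigma$ has a contractible neighborhood. Hence $\awild(X)\subseteq\Sigma$. Since $\Sigma$ is a countable union of compact sets of dimension at most one, $\dim\awild(X)\leq1$. By Theorem \ref{thmB}, $\awild(X)$ contains a non-degenerate continuum, so its dimension is exactly one.
\end{proof}

\begin{remark}
Theorem \ref{thmA} gives a complete answer for arbitrary spaces. For Peano continua, Theorems \ref{thmB} and \ref{thmC} settle the question in terms of dimension, but they do not decide it for each individual wild set of positive dimension. In particular, we do not know whether the two properties can differ for a Peano continuum whose wild set is an arc.
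\end{remark}

\end{document}
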